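\documentclass[reqno]{amsart}

\usepackage{amsfonts,amssymb,bm}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\bm{p}}
\newcommand{\q}{\bm{q}}
\newcommand{\e}{\bm{e}}
\newcommand{\g}{\bm{g}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bw}{\bm{w}}

\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Consistent Strict Jamming by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A periodic ball packing is \emph{periodically jammed} with respect to a period lattice if it can only move rigidly while the lattice is held fixed, and \emph{strictly jammed} if this remains so when the lattice may deform without gaining volume. Either property holds \emph{consistently} if it holds for all periods. Connelly, Shen and Smith showed that consistent strict jamming amounts to strict jamming for one period together with consistent periodic jamming. We give a short, self-contained proof, in which a single average over translations replaces equilibrium stresses, Farkas' lemma and the reduction to bar frameworks. The same argument gives their theorems on strict and affine infinitesimal rigidity.
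\end{abstract}

\maketitle

\section{Introduction}

Whether a periodic packing of hard balls is jammed depends on two choices. The first is the period lattice $\Lambda$ that motions must respect, since a packing that cannot move with one period may move with a sparser one. The second is whether $\Lambda$ is frozen, which leads to \emph{periodic} (or \emph{collective}) jamming, or may deform without gaining volume, which leads to \emph{strict} jamming \cite{DTSC}.

Connelly, Shen and Smith \cite{CSS} found that the two choices separate. Their main theorem says that a packing with period $\Lambda$ is strictly jammed for every period if and only if it is strictly jammed for $\Lambda$ and periodically jammed for every period. They prove it through the analogous statement for tensegrities, in three steps. A form of Farkas' lemma from Roth and Whiteley \cite{RW} converts strict infinitesimal rigidity into rigidity of the underlying bar framework together with the existence of a special equilibrium stress. Bar frameworks are then handled by subtracting from a flex one of its translates. Finally, the stress is lifted to each sublattice and rescaled, and the first step is applied in reverse. Malestein and Theran \cite{MT} later treated bar frameworks by another method, splitting the flexes for a sublattice $\Lambda'$ according to the characters of $\Lambda/\Lambda'$. For packings, the division into a stress and a bar framework is still the route taken in recent work \cite{KART}. A related theorem on the local optimality of lattice packings is due to Sch\"urmann \cite{Sch}.

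Stresses are needed in \cite{CSS} because a flex of a packing satisfies inequalities, and a difference of two flexes need not satisfy them. We observe that the \emph{mean} of the translates of a flex does satisfy them. This mean has period $\Lambda$, and it strains the lattice exactly as the original flex does. Strict jamming for $\Lambda$ therefore rules out the strain, after which periodic jamming rules out the flex. Bars, cables and struts are treated alike, and no duality theorem is used.

Averaging over translates is an old device. It is the standard reason why one period cell suffices in convex homogenization \cite{Mar, Mul}; see \cite{DHC, LK} for the corresponding fact about the elastic moduli of periodic networks. For bar frameworks, the mean is the trivial-character term of the decompositions in \cite{MT} and \cite[Section~6]{CSS}, and \cite{MT} shows that the deformation of the lattice enters only that term. Our contribution is to notice that this one term respects the inequalities and is enough for the whole theorem.

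Section~2 fixes the definitions. Section~3 contains the known equivalence of jamming and infinitesimal rigidity, which \cite{CSS} quotes from the literature and which we prove so that no outside result is needed. Section~4 gives the new argument.

\section{Definitions and Notation}

A \emph{packing} is a nonempty family of balls in $\E^d$ whose interiors are disjoint. We write $P$ for the set of centers and $r_{\p}>0$ for the radius at $\p\in P$; the radii need not be equal. A \emph{period} is a lattice $\Lambda$ of rank $d$ whose translations preserve the packing and for which $P/\Lambda$ is finite. Let $V_\Lambda$ be the finite-dimensional space of pairs $(\bu,A)$, where $\bu\colon P\to\E^d$ is $\Lambda$-periodic and $A$ is a real $d\times d$ matrix.

A \emph{motion} with respect to $\Lambda$ moves the balls continuously and without overlap, while the period follows a continuous path of lattices $(I+A_t)\Lambda$. The centers thus move as
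\begin{equation}\label{eq:motion}
\p(t)=\p+\bu_t(\p)+A_t\p,\qquad 0\le t\le t_0,
\end{equation}
where $(\bu_t,A_t)$ is a continuous path in $V_\Lambda$ starting at zero and $I+A_t$ is invertible. The motion is \emph{periodic} if $A_t=0$ throughout, and \emph{strict} if the relative cell volume $\det(I+A_t)$ is nonincreasing. It is \emph{trivial} if the packing stays congruent to the original one. In that case every distance $|\q(t)-\p(t)|$ is constant, being a continuous function with values in a countable set. The packing is \emph{periodically (strictly) jammed} with respect to $\Lambda$ if all its periodic (strict) motions are trivial.

A \emph{tensegrity} is a graph of finite degree on a nonempty set $P\subset\E^d$, with each edge labeled as a bar, a cable or a strut. (Coincident vertices are dealt with at the end of Section~4.) Its periods are the lattices $\Lambda$ of rank $d$ that preserve the labeled graph and have $P/\Lambda$ finite. A pair $(\bu,A)\in V_\Lambda$ is an \emph{affine flex} with respect to $\Lambda$ if, for each edge $\{\p,\q\}$ with edge vector $\e=\q-\p$,
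\begin{equation}\label{eq:flex}
\e\cdot\bigl(\bu(\q)-\bu(\p)+A\e\bigr)
\begin{cases}
=0 & \text{for a bar},\\
\le 0 & \text{for a cable},\\
\ge 0 & \text{for a strut}.
\end{cases}
\end{equation}
It is a \emph{strict flex} if also $\tr A\le0$, and a \emph{periodic flex} if $A=0$. A flex is \emph{trivial} if its velocity field $\p\mapsto\bu(\p)+A\p$ is that of a rigid motion. Comparing the velocities at $\p$ and $\p+\lambda$ for $\lambda\in\Lambda$ shows that this happens exactly when $A$ is skew-symmetric and $\bu$ is constant. The tensegrity is \emph{affinely}, \emph{strictly} or \emph{periodically infinitesimally rigid} with respect to $\Lambda$ if all flexes of the corresponding kind are trivial.

Each of these jamming and rigidity properties is said to hold \emph{consistently} when it holds with respect to every period. Apart from notation, these are the notions of \cite{CSS}.

\section{Jamming and Infinitesimal Rigidity}

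The \emph{strut tensegrity} of a packing has a strut between the centers of each pair of tangent balls. The following lemma is known \cite{Con88, Con08, DTSC}, and its proof uses the usual ideas: straight-line motions in one direction and compactness in the other.

\begin{lem}\label{lem:linear}
A packing is strictly (periodically) jammed with respect to $\Lambda$ if and only if its strut tensegrity is strictly (periodically) infinitesimally rigid with respect to $\Lambda$.
\end{lem}

\begin{proof}
We treat the strict case. For the periodic case, set $A=A_t=0$ throughout.

Suppose the packing is strictly jammed, and let $(\bu,A)$ be a strict flex. The skew-symmetric part of $A$ has no effect on \eqref{eq:flex}, on the trace, or on triviality, so we may take $A$ symmetric, with eigenvalues $a_1,\dots,a_d$. Put $(\bu_t,A_t)=(t\bu,tA)$ in \eqref{eq:motion}. For small $t\ge0$,
\[
\frac{d}{dt}\log\det(I+tA)=\sum_i\frac{a_i}{1+ta_i}\le\sum_i a_i\le0 .
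\]
For distinct centers $\p,\q$, write $\e=\q-\p$ and $\bw=\bu(\q)-\bu(\p)+A\e$, so that
\begin{equation}\label{eq:dist}
|\q(t)-\p(t)|^2=|\e|^2+2t\,\e\cdot\bw+t^2|\bw|^2 .
\end{equation}
Tangent balls have $\e\cdot\bw\ge0$ and never overlap. Up to translation by $\Lambda$, only finitely many pairs of centers lie within any given distance. As $\bu$ and the radii are bounded, there are therefore constants $\epsilon,C>0$ with $|\e|\ge(1+\epsilon)(r_{\p}+r_{\q})$ and $|\bw|\le C|\e|$ for all nontangent pairs. None of these pairs overlaps while $(1-Ct)(1+\epsilon)\ge1$. So for small $t$ we have a strict motion, which must be trivial. By \eqref{eq:dist}, $\bw=0$ for every pair. Taking $\q-\p\in\Lambda$ gives $A=0$, and then $\bu$ is constant.

Conversely, suppose $(\bu_t,A_t)$ is a nontrivial strict motion, and fix $\p_0\in P$. At each time, rotate the packing by the inverse of the orthogonal factor in the polar decomposition of $I+A_t$, which is continuous in $t$, and then translate it to make $\bu_t(\p_0)=0$. The motion now lies in the subspace
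\[
W=\{(\bu,A)\in V_\Lambda \mid A=A^T,\ \bu(\p_0)=0\},
\]
in which the only trivial flex is zero. The path starts at zero and is not constant, so it takes nonzero values $x_n\to0$. Fix a norm on $W$ and pass to a subsequence with $x_n/\|x_n\|\to x\ne0$. Any smooth function $f$ on $W$ with $f(x_n)\ge f(0)$ for all $n$ satisfies $df_0(x)\ge0$. Applied to $f(\bu,A)=|\e+\bu(\q)-\bu(\p)+A\e|^2$ for a strut $\{\p,\q\}$, this shows that $x$ satisfies \eqref{eq:flex}. Applied to $f(\bu,A)=-\det(I+A)$, it gives the trace condition. Hence $x$ is a nontrivial strict flex.
\end{proof}

The second half of the proof uses only $\det(I+A_t)\le1$, so defining strict motions by this weaker condition gives the same notion of jamming.

\section{Averaging and Consistent Strict Jamming}

We first show that the matrices $A$ which occur in flexes do not depend on the period.

\begin{prop}\label{prop:average}
Let $\Lambda$ and $\Lambda'$ be periods of a tensegrity. If $(\bu,A)$ is an affine flex with respect to $\Lambda'$, then there is an affine flex $(\bar{\bu},A)$ with respect to $\Lambda$ having the same matrix $A$.
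\end{prop}

\begin{proof}
Translations by $\Lambda$ permute the finite set $P/\Lambda'$, so there are only finitely many distinct functions $\p\mapsto\bu(\p+\lambda)$ with $\lambda\in\Lambda$. Let $\bar{\bu}$ be their mean. Translations by $\Lambda$ permute these functions, so $\bar{\bu}$ is $\Lambda$-periodic. Each of the functions satisfies \eqref{eq:flex} with the matrix $A$, because translating an edge by $\lambda$ changes neither its label nor its edge vector. Averaging these equations and inequalities gives \eqref{eq:flex} for $(\bar{\bu},A)$.
\end{proof}

The next theorem contains Proposition~5.1 and Theorem~5.2 of \cite{CSS}.

\begin{thm}\label{thm:main}
Let $\Lambda$ be a period of a tensegrity. The following are equivalent:
\begin{enumerate}
\item[(a)] The tensegrity is consistently strictly infinitesimally rigid.
\item[(b)] It is strictly infinitesimally rigid with respect to $\Lambda$, and it is consistently periodically infinitesimally rigid.
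\end{enumerate}
The same holds with ``affinely'' in place of ``strictly''.
\end{thm}

\begin{proof}
Periodic flexes are strict flexes, so (a) implies (b).

Assume (b), and let $(\bu,A)$ be a strict flex with respect to any period $\Lambda'$. By Proposition~\ref{prop:average} there is a strict flex $(\bar{\bu},A)$ with respect to $\Lambda$. That flex is trivial, so $A$ is skew-symmetric. The term $\e\cdot A\e$ in \eqref{eq:flex} then vanishes, which makes $(\bu,0)$ a periodic flex with respect to $\Lambda'$. Hence $\bu$ is constant, and $(\bu,A)$ is trivial.

For the last assertion, read ``affine'' for ``strict''.
\end{proof}

We arrive at the theorem on packings, Corollary~5.3 of \cite{CSS}.

\begin{cor}[Connelly--Shen--Smith]\label{cor:main}
Let $\Lambda$ be any period of a ball packing in $\E^d$. For the packing to be consistently strictly jammed, it is necessary and sufficient that it be strictly jammed with respect to $\Lambda$ and consistently periodically jammed.
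\end{cor}

\begin{proof}
By Lemma~\ref{lem:linear}, the two conditions are (a) and (b) of Theorem~\ref{thm:main} for the strut tensegrity.
\end{proof}

We close with two comments on the scope of the argument. First, it works one period at a time, and neither of $\Lambda,\Lambda'$ has to contain the other. Once a packing is strictly jammed for a single period, the periods for which it is strictly jammed are therefore exactly those for which it is periodically jammed.

Second, one may allow distinct vertices of a tensegrity to occupy the same point, although this never happens for a packing. A period is then a lattice together with an action on the labeled graph that translates positions and has finitely many vertex orbits. The proofs in this section are unchanged when the actions of $\Lambda$ and $\Lambda'$ commute, as they do for the sublattices used in \cite{CSS}. Proposition~\ref{prop:average}, and with it Theorem~\ref{thm:main}, holds even when they do not. Take a basis $\g_1,\dots,\g_d$ of $\Lambda$, and let $\bu_n$ be the mean of the translates of $\bu$ by the $n^d$ vectors $\sum_j k_j\g_j$ with integers $0\le k_j<n$. Then $(\bu_n,A)$ satisfies \eqref{eq:flex}, the function $\bu_n$ is bounded by $M=\max|\bu|$, and translation by $\g_j$ changes it by at most $2M/n$. There are countably many vertices, so a subsequence converges pointwise, and its limit serves as $\bar{\bu}$.

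\end{document}
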